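\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,array,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\f}{\mathfrak}
\newcommand{\gr}{\mathsf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sch}[thm]{Scholium}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}

\begin{document}

\title{Infinitesimally polar actions in positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an effective isometric action of a compact connected Lie group on a compact simply connected positively curved manifold, whose orbit space is a Riemannian orbifold of dimension at least six, is almost free or equivariantly diffeomorphic to a polar action on a compact rank one symmetric space. The bound six is sharp. We also show that a polar action on a compact irreducible symmetric space of higher rank need not have the orbits of an asystatic action.
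\end{abstract}

\maketitle

\section{Introduction and Results}

An isometric action of a compact Lie group on a complete Riemannian manifold is \emph{polar} if some complete immersed submanifold, a \emph{section}, meets every orbit and is orthogonal to the orbits wherever it meets them. It is \emph{infinitesimally polar} if each of its slice representations is polar. By a theorem of Lytchak and Thorbergsson~\cite{LT}, the second condition holds precisely when the orbit space is a Riemannian orbifold. It is much weaker than the first: it does not depend on the invariant metric, and it holds for all almost free actions and all actions of cohomogeneity two.

Two kinds of rigidity are known in positive curvature. Fang, Grove and Thorbergsson~\cite{FGT} proved that a \emph{polar} action of cohomogeneity at least two on a compact simply connected positively curved manifold is equivariantly diffeomorphic to a polar action on a rank one symmetric space. On the other hand, \emph{infinitesimally polar} actions were classified on round spheres by Gorodski and Lytchak~\cite{GL}, and on the other compact rank one symmetric spaces by Gorodski and Kollross~\cite{GK}. One reads off from their lists that, apart from almost free actions, the non-polar examples have cohomogeneity at most five. We show that this bound is a consequence of positive curvature alone, and that the theorem of~\cite{FGT} holds above it without assuming that there is a section.

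\begin{thm}\label{main}
Let a compact connected Lie group $G$ act isometrically and effectively on a compact simply connected manifold $M$ of positive sectional curvature. Assume that $M/G$ is a Riemannian orbifold of dimension~$n$.
\begin{enumerate}
\item[(a)] If $n\ge6$, then either $G$ has rank at most one and acts almost freely, or the action is equivariantly diffeomorphic to a polar action on a round sphere or on a complex or quaternionic projective space.
\item[(b)] If there is a singular orbit, then the second alternative holds as soon as $n\ge d+2$, where $d\in\{1,2,4\}$ is defined below. For each value of $d$ it fails for $n=d+1$, as the actions on the unit spheres of the following representations show:
\setlength{\extrarowheight}{0.1cm}
\[\begin{array}{|c|c|c|c|c|}\hline
d & G & \text{Representation} & \text{Conditions} & \text{Orbit space}\\\hline
1 & \gr{SO}(k) & \R^k\oplus\R^k & k\ge4 & \Sph^2_+(\frac12)\\
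2 & \gr{U}(k) & \C^k\oplus\C^k & k\ge2 & \Sph^3_+(\frac12)\\
4 & \gr{Sp}(k) & \Hq^k\oplus\Hq^k & k\ge2 & \Sph^5_+(\frac12)\\\hline
\end{array}\]
\begin{center}\textsc{Table 1}\end{center}
\end{enumerate}
\end{thm}

Here $\Sph^n_+(\frac12)$ is a hemisphere of radius $\frac12$. At a point over a codimension one stratum of $M/G$, the isotropy group is transitive on the unit sphere of the non-trivial part of the slice representation. The dimension of this sphere is the \emph{multiplicity} of the stratum. The commuting algebra of that non-trivial part is $\R$, $\C$ or $\Hq$, and $d$ is the largest dimension of these algebras over all such strata. Thus $n\ge4$ suffices if no multiplicity is $3$ modulo $4$, and $n\ge3$ suffices if all multiplicities are even.

Combining the theorem with~\cite{LT} and with Berger's theorem on zeros of Killing fields, we obtain:

\begin{cor}
Let $M$ be compact, simply connected and positively curved, and not diffeomorphic to a rank one symmetric space. Let $G$ be a compact connected group of isometries of cohomogeneity at least six. Assume that $G$ has rank at least two, or that $G\neq\{1\}$ and $\dim M$ is even. Then some slice representation is not polar, and the sectional curvature of the principal stratum of $M/G$ is unbounded.
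\end{cor}

The group is essential. The Clifford foliations of Radeschi~\cite{Ra} are non-polar singular Riemannian foliations of round spheres whose leaf spaces are hemispheres of arbitrarily large dimension.

An action with principal isotropy group $H$ is called \emph{asystatic} if $N(H)/H$ is discrete. Such an action is polar for every invariant metric. The proof of Theorem~\ref{main} is an analysis of $N(H)/H$, and in the simplest case it gives:

\begin{sch}\label{sch}
In Theorem~\ref{main}(b), if $d=1$ and $n\ge3$, then the action is asystatic. In particular it is polar for the given metric.
\end{sch}

Gorodski and Kollross~\cite{GK} proved that polar actions on compact rank one symmetric spaces have the orbits of asystatic actions, and asked whether this persists for compact irreducible symmetric spaces of higher rank. In section~\ref{add} we show that it does not.

The new geometric ingredient in the proof of Theorem~\ref{main} is Lemma~\ref{key}, a second variation argument in the spirit of Berger's theorem and of Wilking's isotropy lemma~\cite{W1}. It is the source of the bound $d+2$. Together with the soul argument of Grove and Searle~\cite{GS}, it allows us to choose a continuous substitute for a section, along which the isotropy groups are constant on each face. The construction of a model from these groups by means of buildings follows the strategy of~\cite{FGT} and~\cite{L2}. Since our substitute is only continuous, the recognition theorem of~\cite{GZ} does not apply, and we prove a smoothing lemma in its place. We do not use the classifications in~\cite{GL,GK}.

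Our method says nothing about the actions with $n\le d+1$. In particular we leave open:

\begin{quest}
If $M/G$ is an orbifold of dimension four or five and there is a singular orbit, must $M$ be diffeomorphic to a rank one symmetric space?
\end{quest}

\section{Orbit spaces and slice representations}

If there is no singular orbit, then $M/G$ has no boundary, and $G$ has rank at most one and acts almost freely~\cite[\S2.4]{GL}. So part (a) follows from part (b). The orbit spaces in Table~1 are computed in~\cite{St,GL}. Each has a single face, and $G$ has no fixed point. For a polar action on a simply connected positively curved manifold, $G$ is generated by the isotropy groups of the faces of a chamber~\cite[\S3]{FGT}, so a single face forces a fixed point. This proves sharpness.

Until section~\ref{add} we assume that there is a singular orbit and that $n\ge d+2$. We fix a principal isotropy group $H$ and put $L=(N(H)/H)^0$. The normal space to the orbit at $p$ is denoted by $\nu_p$.

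\subsection{The orbit space}

A compact positively curved orbifold with boundary, of dimension at least three, is good~\cite[Thm.~1.5]{GL}. Hence $X=M/G=\Sigma/W$, where $\Sigma$ is a compact simply connected positively curved manifold. By~\cite[Thm.~1.8]{L1}, there are no exceptional orbits and the stabilizers $W_x$ are reflection groups. They generate $W$, because $X$ is simply connected as a topological space.

A reflection group on a compact simply connected positively curved manifold of dimension at least two is equivariantly diffeomorphic to a linear reflection group on a sphere~\cite[\S2]{FGT}. So we identify $\Sigma$ smoothly with $\Sph^n$, and $W$ with a reflection group in $\gr O(n+1)$. Any two mirrors meet in a connected set, and any three mirrors meet. We identify $X$ with a closed chamber. Its walls are denoted by $\alpha_i$, $i\in I$, and its faces by $X_i=X\cap\alpha_i$. The normals of the walls are linearly independent.

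\subsection{Polar representations}

Let $(K,\nu)$ be a slice representation, with a section $S$ fixed by $H$. It has no exceptional orbits, so $K=K^0H$. By Dadok's theorem~\cite{D} it has the orbits of the isotropy representation of a symmetric space. We recall what this implies.

For a mirror $\alpha\subset S$ of the Weyl group, let $e_\alpha$ be a unit normal and let $K_\alpha$ be the pointwise stabilizer of~$\alpha$. Then
\[ \nu=S\oplus\bigoplus_\alpha E_\alpha,\qquad \f k/\f h=\bigoplus_\alpha\f k_\alpha/\f h, \]
and $K_\alpha$ is transitive on the unit sphere $\Sph(V_\alpha)$ of $V_\alpha=\R e_\alpha\oplus E_\alpha$, with isotropy group $H$ at~$e_\alpha$. The non-trivial irreducible summands of $\nu$ correspond to the irreducible factors of the Weyl group, and the orbits are products of orbits in the summands. The isotropy group of a point of a Weyl chamber is generated by $H$ and the groups $K_\alpha$ of the walls through that point. The set $K/H$ of Weyl chambers is a spherical building, whose panels are the cosets of the groups of the walls.

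We use the list of transitive actions on spheres~\cite{MS,Bo,Po}. Put
\[ U_\alpha=V_\alpha^H,\qquad F_\alpha=N_{K_\alpha}(H)/H. \]
The list shows that $U_\alpha=\mathrm{End}_{K_\alpha}(V_\alpha)\,e_\alpha$, so that $\dim U_\alpha\le d$. The group $F_\alpha$ is simply transitive on $\Sph(U_\alpha)$, and it is one of $\Z_2$, $\gr U(1)$, $\gr{Sp}(1)$. We call $\alpha$ \emph{systatic} if $\dim U_\alpha>1$. In that case $\dim V_\alpha$ is even and $F_\alpha\subset L$.

\begin{lem}\label{rank2}
Suppose that $\nu$ is irreducible of cohomogeneity two and has a systatic mirror. Then there is a complex structure on $\nu$ that commutes with every connected linear group having the same orbits as $K$. Exactly two mirrors are systatic. They are orthogonal and conjugate under the Weyl group, and $U_\gamma=\C e_\gamma$ for each of them.
\end{lem}

\begin{proof}
By~\cite{D,EH}, a connected linear group with these orbits is the isotropy group of an irreducible symmetric space of rank two, or one of the subgroups
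\[ \gr{SO}(2)\gr G_2,\quad \gr{SO}(2)\gr{Spin}(7),\quad \gr{SU}(2)\gr{SU}(k)\ (k\ge3),\quad \gr{SU}(5),\quad \gr{Spin}(10) \]
of the isotropy group of a Hermitian one. For a non-Hermitian space, the fixed space of the principal isotropy group is $S$ (cf.~\cite{St} and~\cite[\S2.2]{GK}), so no mirror is systatic. In the Hermitian cases it is $S\oplus iS$. For the five subgroups this is seen by restricting the principal isotropy group to $\gr{SU}(2)\times\Z_2$, $\gr{SU}(3)$, $\gr U(1)\gr{SU}(k-2)$, $\gr{SU}(2)^2$ and $\gr{SU}(4)$, respectively. Finally, $iS$ is the sum of the root spaces of the two longest positive restricted roots, which are orthogonal and conjugate.
\end{proof}

\subsection{The bundle of frames}\label{frames}

Let $\hat M$ be the set of all sections of all slice representations. This is Lytchak's resolution~\cite{L1}, a smooth submanifold of a Grassmann bundle over $M$. If $TM$ is identified with $T^*M$, then $\hat M$ is the closure of the set of conormal spaces of principal orbits. Hence it does not depend on the metric, and equivariant diffeomorphisms lift to it.

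A tube around an orbit $Gp$ over $x\in X$ is an open subset of $G\times_{G_p}\nu_p$, and $S\subset\nu_p$ is a section of this space for a suitable metric. Over the tube, $\hat M$ is therefore an open subset of $(G/H\times S)/W_x$. So $\hat M\to X$ pulls back to a smooth bundle $\mathcal P\to\Sigma$ with fibre $G/H$. A point of $\mathcal P$ over $x$, a \emph{frame}, is a linear isometry $z$ from $T_x\Sigma$ onto a section $S_z\subset\nu_{p(z)}$, such that $\exp_xv$ and $\exp_{p(z)}z(v)$ have the same image in $X$.

The fixed set $\mathcal P^H$ is a principal $N(H)/H$-bundle over $\Sigma$. Since $\Sigma$ is simply connected, a component $Q$ of it is a principal $L$-bundle. For $z\in Q$ over $x$ and a mirror $\alpha\ni x$, the slice representation at $p(z)$ provides $K_\alpha(z)$, $F_\alpha(z)$ and $V_\alpha(z)$. The map $\exp_xv\mapsto\exp_{p(z)}z(v)$ lifts to a smooth local cross-section of $Q$ through $z$, which we call \emph{linear}. Along a linear cross-section, $K_\alpha$ is constant over $\alpha$.

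By connectedness, the group $K_\alpha$ with its module $V_\alpha$ is therefore well defined up to conjugation by $L$, and so is the pair $(K_\alpha,K_\beta)$ over $\alpha\cap\beta$. In particular it makes sense to say that a mirror of $\Sigma$ is systatic, or that $F_\alpha$ normalizes $K_\beta$. Mirrors conjugate under $W$ have equivalent modules. We write $K_{\alpha\beta}$ and $K_{\alpha\beta\gamma}$ for isotropy groups over generic points of intersections of mirrors, and we discard the trivial summands of their slice representations.

\subsection{Systatic mirrors}

The next lemma is purely algebraic. For $H=\{1\}$, a statement of this kind is~\cite[Lemma~2.3]{GL}.

\begin{lem}\label{beta}
Distinct systatic mirrors are orthogonal. If there is a systatic mirror, then there is one, $\beta$, such that the following holds for every systatic $\gamma\ne\beta$.
\begin{enumerate}
\item[(a)] $F_\gamma$ normalizes $F_\beta$.
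\item[(b)] Either $F_\gamma$ normalizes $K_\beta$, or $\gamma$ is orthogonal to all other mirrors and $F_\gamma$ normalizes $K_\delta$ for every mirror $\delta\neq\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{rank2}, applied at the intersection of the two mirrors. We begin with an observation. Let $\gamma$ be systatic and $\delta\perp\gamma$. Then $K_\delta=K_\delta^0H$ is the isotropy group of $e_\gamma$ in $K_{\gamma\delta}$, and $F_\gamma e_\gamma=\Sph(U_\gamma)$. Hence:
\begin{equation}\label{obs}
\text{if $K_\delta^0$ fixes $U_\gamma$ pointwise, then $F_\gamma$ normalizes $K_\delta$.}
\end{equation}
This applies whenever $U_\gamma=\C e_\gamma$ for a complex structure that commutes with $K_\delta^0$.

Choose $\beta$ systatic with $\dim V_\beta$ maximal. If this dimension is four, we make a further choice. For systatic $\gamma$ with $\dim V_\gamma=4$, the algebra $\f k_\gamma$ acts on $V_\gamma$ as $\f{su}(2)$ or $\f u(2)$. So it has a unique ideal $\f s_\gamma\cong\f{su}(2)$ acting non-trivially, and $\f k_\gamma=\f s_\gamma\oplus\f h$ as vector spaces. Call the length of a standard generator of $\f s_\gamma$, for a fixed invariant inner product on $\f g$, the \emph{size} of $\gamma$. We choose $\beta$ of least size.

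Let $\gamma\ne\beta$ be systatic and $K=K_{\beta\gamma}$. If the slice representation of $K$ is irreducible, then $F_\gamma$ normalizes $K_\beta$ by Lemma~\ref{rank2} and~\eqref{obs}. Otherwise $K^0$ is transitive on $\Sph(V_\beta)\times\Sph(V_\gamma)$. The connected group $F_\gamma$ certainly normalizes $K_\beta$ if $\f k_\beta=\f s+\f h$ for an ideal $\f s$ of $\f k$. There are three cases.

\emph{Case 1: $\dim V_\gamma=2$.} Then $\f k_\beta$ has codimension one in the compact Lie algebra $\f k$, so it is an ideal.

\emph{Case 2: $\dim V_\beta=\dim V_\gamma=4$.} Write $\f k=\f k_0\oplus\f k_1$ as a sum of ideals, where $\f k_0$ is the kernel of the representation. Then $\dim\f h/\f k_0\le2$, so $\dim\f k_1\le8$. Also $\f k_1$ embeds in $\f{so}(4)\oplus\f{so}(4)$. The algebras $\f s_\beta$ and $\f s_\gamma$ commute with $\f k_0$ and meet trivially. Hence $[\f k_1,\f k_1]\cong\f{su}(2)\oplus\f{su}(2)$ is their vector space sum. Any two diagonal subalgebras of this sum meet non-trivially. So if $\f s_\beta$ were diagonal, $\f s_\gamma$ would be a factor, and $\gamma$ would have smaller size than $\beta$. Therefore $\f s_\beta$ is an ideal of $\f k$.

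\emph{Case 3: $\dim V_\beta\ge6$.} Then $\f k$ has a simple ideal $\f s$ of rank at least two that is transitive on $\Sph(V_\beta)$. If $\f s$ acts trivially on $V_\gamma$, then $\f k_\beta=\f s+\f h$. If not, the list shows that $\f s$ is transitive on $\Sph(V_\gamma)$ too. The two $\f s$-modules are inequivalent, for otherwise the pairs of unit vectors related by an intertwiner would form a proper non-empty invariant subset of $\Sph(V_\beta)\times\Sph(V_\gamma)$. Both have even dimension, so $\f s$ is $\f{so}(8)$ or $\f{so}(6)$. In the first case $\f k_\beta$ contains $\f{spin}(7)$ acting on $V_\beta=\R^8$, and $\beta$ is not systatic. So $\dim V_\beta=8$ and $\dim V_\gamma=6$.

Thus, if $F_\gamma$ does not normalize $K_\beta$, then $\dim V_\beta=8$, $\dim V_\gamma=6$ and $F_\gamma\cong\gr U(1)$. Assume this from now on. The Lie algebra of $N_K(H)/H$ is $\f f_\beta\oplus\f f_\gamma$, and $\f f_\beta$ has codimension one in it. This proves (a).

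Next suppose that some mirror $\delta\neq\gamma$ is not orthogonal to $\gamma$. All $W$-conjugates of $\gamma$ are systatic and differ from $\beta$, so they are orthogonal to $\beta$. Hence the slice representation of $K_{\beta\gamma\delta}$ is $V_\beta\oplus V$, where $V$ is irreducible of cohomogeneity two. On $V$ the group $K_{\beta\gamma\delta}^0$ has the orbits of $K_{\gamma\delta}$. By Lemma~\ref{rank2} and~\eqref{obs}, $F_\gamma$ normalizes $K_\beta$, a contradiction. So $\gamma$ is orthogonal to all other mirrors.

Finally, suppose that $F_\gamma$ does not normalize $K_\delta$ for some $\delta\ne\beta$. Then $\delta\neq\gamma$. A transitive subalgebra of $\f{so}(6)$ is $\f{su}(3)$, $\f u(3)$ or $\f{so}(6)$. By~\eqref{obs}, both $\f k_{\beta\gamma}$ and $\f k_{\gamma\delta}$ act on $V_\gamma$ as $\f{so}(6)$. Now let $K=K_{\beta\gamma\delta}$. Its slice representation is $V_\gamma\oplus V$, with $V$ of cohomogeneity two. Write $\f k=\f s\oplus\f k'$, where $\f k'$ is the kernel on $V_\gamma$ and $\f s\cong\f{so}(6)$ is an ideal.

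The algebras $\f k_{\beta\gamma}$ and $\f k_{\gamma\delta}$ are the isotropy algebras of two vectors that span a section of $V$. Let $w$ be either of them. Since $\f k=\f k_w+\f k'$, the ideal $\f k'$ is transitive on $K^0w$. The isotropy algebras of a representation of cohomogeneity two have corank at most two, and $\f s$ has rank three, so $\f s\cap\f k_w\ne0$. An element of this intersection commutes with $\f k'$, so it annihilates the span of $K^0w$. As $\f s$ is simple, all of $\f s$ does. Therefore $\f s$ acts trivially on $V$, and $\f s\subset\f k_\gamma$. This is impossible, because $\gamma$ is systatic.
\end{proof}

\section{The action on the core}

We first prove a criterion for a subgroup to be normal.

\begin{lem}\label{key}
Let a compact Lie group $\Gamma$ act isometrically on a positively curved manifold $N$. Let $F\subset\Gamma$ be a closed subgroup, and let $\f n$ be the Lie algebra of its normalizer. Let $P\subset N^F$ be compact and non-empty. Assume that for each $q\in P$:
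\begin{enumerate}
\item[(i)] the isotropy algebra at $q$ is contained in $\f n$;
\item[(ii)] there is a subspace $D\subset\nu_q^F$ with $\dim D>\dim\nu_q-\dim\nu_q^F$, such that $\exp_qv\in P$ for all short $v\in D$.
\end{enumerate}
Then $\Gamma^0$ normalizes $F$.
\end{lem}

\begin{proof}
Fix an invariant norm $\|\cdot\|$ on the Lie algebra of $\Gamma$, and let $\f m$ be the orthogonal complement of $\f n$. Suppose that $\f m\ne0$. We view its elements as Killing fields. Let $\lambda$ be the minimum of $|Y_q|^2$ over all $q\in P$ and $Y\in\f m$ with $\|Y\|=1$, and fix $q$ and $Y$ attaining it. By (i), $\lambda>0$.

The group $F$ has no non-zero fixed vector in $\f m$, and it acts trivially on $\f n/\f f$. Hence the sum of the non-trivial $F$-submodules of $T_qN$ is $\f m\cdot q\oplus U$, where $U=\nu_q\ominus\nu_q^F$. For $v\in D$, the map $\f m\to T_qN$, $Z\mapsto\nabla_vZ$, is $F$-equivariant, so it takes values in this sum. Since $\dim D>\dim U$, there are a unit vector $v\in D$ and $Z\in\f m$ with
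\[ \nabla_vY=-Z_q. \]
The vector $v$ is orthogonal to the orbit, so
\[ \langle\nabla_vZ,Y\rangle-\langle\nabla_vY,Z\rangle=-\langle[Y,Z],v\rangle=0. \]
It follows that $\langle\nabla_vZ,Y\rangle=-|Z_q|^2$.

Let $c(t)=\exp_qtv$ and $\xi(t)=Y_{c(t)}+tZ_{c(t)}$. Then $\xi'(0)=0$, and the Jacobi equation gives $\xi''(0)=-R(Y,v)v+2\nabla_vZ$. Therefore
\[ \tfrac12(|\xi|^2)''(0)=-\langle R(Y,v)v,Y\rangle-2|Z_q|^2<0. \]
But $c(t)\in P$ for small $t$, so $|\xi(t)|^2\ge\lambda\|Y+tZ\|^2$, with equality at $t=0$. The right hand side is convex in $t$. This is a contradiction.
\end{proof}

\subsection{The group $L$}

Let $z\in Q$ lie over $x$, and put $q=p(z)$ and $R=L_q^0$. Let $\gamma_1,\dots,\gamma_r$ be the systatic mirrors through $x$, in any order. They are mutually orthogonal, so
\[ \f r=\f f_{\gamma_1}\oplus\dots\oplus\f f_{\gamma_r},\qquad \nu_q^H=U_0\oplus U_{\gamma_1}\oplus\dots\oplus U_{\gamma_r}, \]
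where $U_0\subset S_z$ is the intersection of these mirrors. The representation of $R$ on $\nu_q^H$ is polar, with section $S_z$, mirrors $\gamma_j$ and trivial principal isotropy group. Hence $R$ fixes $U_0$, preserves each $U_{\gamma_j}$, and is simply transitive on $\prod_j\Sph(U_{\gamma_j})$.

In particular $\nu_q^H=R\cdot S_z$. So the compact set $\bar M=p(Q)$ is open in $M^H$, and is a component of it. It is called the \emph{core}. It is positively curved, and $\nu_q^H$ is the normal space in $\bar M$ to the orbit $Lq$.

The group $F_{\gamma_j}$ is simply transitive on $\Sph(U_{\gamma_j})$ and fixes $e_{\gamma_k}$ for $k\ne j$. By induction, the product map $F_{\gamma_1}\times\dots\times F_{\gamma_r}\to R$ is bijective, hence a homeomorphism of closed connected manifolds. Replacing the factors by conjugates in the connected group $R$ gives a homotopic map, which is still surjective. Thus
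\begin{equation}\label{prod}
R=F'_{\gamma_1}\cdots F'_{\gamma_r}\quad\text{for any $R$-conjugates $F'_{\gamma_j}$ of $F_{\gamma_j}$.}
\end{equation}

\begin{prop}\label{L}
If there is no systatic mirror, then $L=\{1\}$. Otherwise, let $\beta$ be as in Lemma~\ref{beta}. Then:
\begin{enumerate}
\item[(a)] $F_\beta$ is normal in $L$, and $L=F_\beta\cdot L_q^0$ for some $q\in\bar M$.
\item[(b)] If for each systatic $\gamma$ we choose any $L$-conjugate of $F_\gamma$, then $L$ is the product of the chosen groups, in any order.
\end{enumerate}
\end{prop}

\begin{proof}
If there is no systatic mirror, let $\beta$ be any mirror. In either case, fix a representative $F$ of the conjugacy class of $F_\beta$, and let
\[ P=\{p(z)\mid z\in Q\text{ lies over }\beta,\ F_\beta(z)=F\}. \]
We apply Lemma~\ref{key} to $\Gamma=LF$ acting on $\bar M$. Let $q=p(z)\in P$. By Lemma~\ref{beta}(a) and~\eqref{prod}, $R=L_q^0$ normalizes $F$, which is (i).

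Let $D\subset S_z$ be the hyperplane corresponding to $\beta$. The linear cross-section through $z$ shows that $\exp_qv\in P$ for short $v\in D$. Since $F$ fixes $D$ and is normalized by $R$, it fixes $R\cdot D=\nu_q^H\ominus U_\beta$. It is transitive on $\Sph(U_\beta)$. Now (ii) follows from
\[ \dim D=n-1>d\ge\dim U_\beta. \]
So $L$ normalizes $F$.

The slice representation just described also shows that the positively curved Alexandrov space $\bar M/F$ has non-empty boundary. The distance from the boundary is strictly concave, so it has a unique maximum (cf.~\cite{GS}). The group $L$ acts isometrically on $\bar M/F$ and must fix this point. Hence $Lq\subset Fq$ for some $q\in\bar M$. If there is no systatic mirror, then $F$ is finite and $L=L_q^0=\{1\}$. Otherwise we obtain (a).

By (a), conjugation by an element of $L$ agrees, modulo the normal subgroup $F$, with conjugation by an element of $L_q^0$. So (b) follows from~\eqref{prod}.
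\end{proof}

This proves Scholium~\ref{sch}.

\subsection{A substitute for a section}

We call a continuous cross-section $s\colon X\to Q$ \emph{admissible} if, for each $i\in I$, the group $K_i=K_{\alpha_i}(s(x))$ does not depend on $x\in X_i$. For $J\subset I$, let $K_J$ be the group generated by $H$ and the $K_j$ with $j\in J$. Then the isotropy group at $p(s(x))$ is $K_J$, where $J=\{j\mid x\in X_j\}$.

\begin{prop}\label{adm}
There is an admissible cross-section.
\end{prop}

\begin{proof}
If $L=\{1\}$ there is nothing to prove. Otherwise choose the chamber $X$ so that $\beta=\alpha_0$ is one of its walls.

Linear cross-sections define local connections on $Q$ with the following property: for each mirror $\alpha$, the group $K_\alpha$ is constant along horizontal lifts of curves in $\alpha$. This is an affine condition on the connection, so a partition of unity gives a global connection with the same property. Choose $x_0\in X$ lying on all walls other than $\alpha_0$, and not on $\alpha_0$. Then $-x_0\notin X$. Parallel transport of a frame at $x_0$ along the great circle arcs from $x_0$ defines a cross-section $s$ over $X$. For it, $K_i$ is constant on $X_i$ for all $i\ne0$.

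Fix a representative $K_0$ of the class of $K_\beta$. Let $B\subset L$ be its normalizer, and let $A\subset L$ be the intersection of the normalizers of the $K_i$ with $i\ne0$. We claim that $L=AB$.

Let $\gamma$ be systatic. If $\gamma=\beta$ or $F_\gamma$ normalizes $K_\beta$, choose $z$ over $\beta\cap\gamma$ with $K_\beta(z)=K_0$. Then $F_\gamma(z)\subset B$. In the remaining case, Lemma~\ref{beta}(b) says that $\gamma$ is orthogonal to all other mirrors. So it is a wall of $X$ and passes through $x_0$, and the same lemma gives $F_\gamma(s(x_0))\subset A$. The claim now follows from Proposition~\ref{L}(b).

If $B=L$, then $s$ is admissible. Otherwise $X$ has a second wall, so $X_0$ is a disc. The map $x\mapsto K_\beta(s(x))$ takes $X_0$ continuously into $L/B=A/(A\cap B)$, and therefore it lifts to a map $a\colon X_0\to A$. Extend $a$ to $X$ by means of a retraction onto $X_0$. Then $a^{-1}s$ is admissible.
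\end{proof}

We fix an admissible cross-section $s$ from now on.

\begin{prop}\label{gen}
The groups $K_i$ generate $G$.
\end{prop}

\begin{proof}
The subgroup generated by the $K_i^0$ is a connected Lie subgroup. It contains the commutator subgroup of its closure, and has compact image in the abelianization of its closure. So it is closed. It is normalized by $H$, and hence $G'=K_I$ is closed too. The formula $\phi(g\,p(s(x)))=gG'$ defines a continuous equivariant map $\phi\colon M\to G/G'$.

We show that $\phi$ is constant on $\bar M$. The image $\phi(\bar M)$ lies in the component of $(G/G')^H$ through the base point, which is an orbit of $L$. So we may assume $L\ne\{1\}$. The normal subgroup $F_\beta$ lies in $G'/H$, so it acts trivially on this orbit. By Proposition~\ref{L}(a), $L$ fixes the point $\phi(q)$ of the orbit. Hence the orbit is a point.

Every vector normal to an orbit lies in a section of the slice representation. So every horizontal geodesic lies in a translate of the totally geodesic submanifold $\bar M$, and $\phi$ is constant along it. By Wilking's duality theorem~\cite[Thm.~1]{W2}, any two points of $M$ are joined by a broken horizontal geodesic. Therefore $\phi$ is constant and $G'=G$.
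\end{proof}

\section{Comparison with the rank one symmetric spaces}

We will use the theorem of Burns--Spatzier~\cite{BS} and Grundh\"ofer--Knarr--Kramer~\cite{GKK}, see also~\cite{KL}. An irreducible compact spherical building of rank at least two, with connected panels and a chamber-transitive group of topological automorphisms, is the building at infinity of an irreducible symmetric space of non-compact type. Its topological automorphisms are induced by isometries of that space.

\begin{lem}\label{lin}
Let $K$ be a compact metrizable group with compact Lie subgroups $K_i\supset H$, such that each $K_i/H$ is a sphere of positive dimension. Assume that $K/H$, with the cosets of the $K_i$ as panels, is a spherical building. Then $K$ is a Lie group. It has a polar representation without non-zero fixed vectors or exceptional orbits, with a Weyl chamber whose stabilizer is $H$ and whose walls have the groups $K_i$. This representation is unique up to a linear equivalence preserving the chamber.
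\end{lem}

\begin{proof}
The building is a product of irreducible factors, and $K$ acts continuously and chamber-transitively on each of them.

A factor of rank one is a sphere $K_i/H$. The group $K$ acts on it through a Lie group~\cite{MZ}. By~\cite{MS,Bo,Po}, the action is that on the unit sphere of a representation, which is determined, together with the base point, by the isotropy group.

A factor of higher rank is the building at infinity of a symmetric space $Y$, on which $K$ acts isometrically. The group $K$ fixes a point $y\in Y$. This point is unique, since $K$ fixes no point at infinity. We take the representation on $T_yY$. By Dadok's theorem, every irreducible polar representation of cohomogeneity at least two without exceptional orbits arises in this way from its own building. Moreover $Y$ is determined by the topological automorphism group of the building. This gives uniqueness.

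The sum of these representations is as required, since $K$ is transitive on its Weyl chambers. Its kernel lies in $H$, so $K$ is a Lie group.
\end{proof}

\subsection{The model}

\begin{prop}\label{model}
There is a polar action of $G$ on a round sphere or a complex or quaternionic projective space $M'$, with orbit space $\Sph^n/W$, that has an admissible cross-section with the same groups $H$ and $K_i$ as $s$.
\end{prop}

\begin{proof}
If $|I|\le n$, then all faces meet, and $G=K_I$ fixes a point $p$ by Proposition~\ref{gen}. We take $M'=\Sph(T_pM\oplus\R)$.

Let $|I|=n+1$. Consider the chamber system $\mathcal C=G/H$ whose panels are the cosets of the $K_i$. It is connected by Proposition~\ref{gen}. For $J\ne I$, its residues of type $J$ are copies of $K_J/H$, the building of a slice representation. Since $|I|\ge4$, this includes all residues of rank three. By Tits' theorem (\cite{Ti}, \cite[Thm.~4.9]{Ro}), the universal $2$-cover $\Delta$ of $\mathcal C$ is then a building of type $W$. Buildings are simply $2$-connected, so the residues of $\Delta$ of type $J\neq I$ map isomorphically to those of $\mathcal C$.

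Let $\tilde G$ be the group of pairs consisting of an element of $G$ and a lift of it to $\Delta$, and let $\Pi$ be the kernel of $\tilde G\to G$. Fix a chamber over the base chamber. For $J\ne I$, the stabilizer of its $J$-residue maps isomorphically onto $K_J$, and we identify these groups. Thus $\Delta=\tilde G/H$ and $\Pi\cap K_J=\{1\}$.

We define a topology on $\tilde G$. For a word $f=i_1\cdots i_m$ in $I$, let $\mu_f\colon K_{i_1}\times\dots\times K_{i_m}\to\tilde G$ be the product map. We claim that $Z_f=\mu_f^{-1}(1)$ is closed. This is clear for $m=1$, and we use induction on $m$.

If $f$ is reduced, no gallery of type $f$ is closed, so each element of $Z_f$ has an entry in $H$. Absorbing this entry into a neighbour exhibits $Z_f$ as a finite union of closed sets. If $f$ has two equal adjacent letters, we multiply the corresponding entries and conclude likewise. Every other word can be brought to this last form by braid moves. The two alternating products of $K_i$ and $K_j$ in a braid move both map continuously onto the compact group $K_{\{i,j\}}$. So a braid move does not affect the closedness of $Z_f$. This proves the claim.

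For a reduced word $f_0$ of the longest element of $W$, the map $\mu_{f_0}$ is onto. By the claim, the quotient topology on $\tilde G$ is compact and Hausdorff, and hence metrizable. Again by the claim, every $\mu_f$ has closed graph, so it is continuous. It follows that multiplication and inversion are continuous, and so are the maps $K_J\to\tilde G\to G$.

Lemma~\ref{lin} now gives a polar representation $V$ of the compact Lie group $\tilde G$. The isotropy groups on $\Sph(V)$ are conjugate to the $K_J$ with $J\ne I$, so $\Pi$ acts freely there. The group $G$ acts polarly on $M'=\Sph(V)/\Pi$, and the image of the Weyl chamber has the isotropy groups $K_J$. Both $M$ and $M'$ are thus the same quotient of $G\times X$, and they are homeomorphic. Hence $M'$ is simply connected and $\Pi$ is connected. A connected group acting linearly and freely on a sphere is trivial or acts by a Hopf action. So $M'$ is as stated.
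\end{proof}

\subsection{Smoothing}

Let $s'$ be the admissible cross-section of $M'$. The following lemma completes the proof of Theorem~\ref{main}.

\begin{lem}\label{smooth}
The manifolds $M$ and $M'$ are equivariantly diffeomorphic.
\end{lem}

\begin{proof}
By an \emph{isomorphism} over an open set $O\subset X$ we mean an equivariant diffeomorphism $\phi$ between the preimages of $O$ in $M$ and $M'$ that covers the identity. By subsection~\ref{frames} it lifts smoothly to frames. So it determines a continuous map $u_\phi\colon O\to N(H)/H$, given by $\phi(s(x))=u_\phi(x)s'(x)$.

\emph{Local existence.} Let $x\in X$. By Lemma~\ref{lin}, the slice representations at $p(s(x))$ and $p(s'(x))$ are equivalent by a map that respects the sections and the chambers. The normal exponential maps then give an equivariant diffeomorphism between tubes. It covers the map induced by a $W_x$-equivariant local diffeomorphism $\psi$ of the section $S$, which fixes $0$ and preserves the chamber.

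We can write $\psi=\sum_k f_k\nabla\rho_k$, with smooth $W_x$-invariant functions $f_k$ and $\rho_k$~\cite{Mi}. Such functions extend to smooth invariant functions on the slice~\cite{PT}. So $\psi$ extends equivariantly to the slice, and so does $\psi^{-1}$. Correcting by this extension, we obtain an isomorphism $\phi$ near $x$ with $u_\phi(x)=1$.

\emph{Gluing.} Fix a bi-invariant metric on $L$. Let $\phi$ and $\phi'$ be isomorphisms over $O$ and $O'$ such that $u_\phi$ and $u_{\phi'}$ are $\epsilon$-close to $1$, where $\epsilon$ is small. Over $O\cap O'$, the map $\theta=\phi^{-1}\phi'$ is given by
\[ \theta\bigl(g\,p(s(x))\bigr)=g\,u(x)\,p(s(x)),\qquad u=u_{\phi'}u_\phi^{-1}. \]
For a smooth invariant function $t$ with $|t|\le1$, define $\theta_t$ by replacing $u(x)$ with $\exp(t(x)\log u(x))$. We claim that $\theta_t$ is well defined and smooth.

Choose an equivariant embedding $\iota$ of $M$ into a representation $E$, and let $T(x)$ be the operator by which $u(x)$ acts on $E^H$. Its eigenvalues are close to $1$. The characteristic polynomial $\chi$ of $T(x)$ does not depend on the choice of frame over $x$. Computing it along a linear cross-section, we see that its coefficients are smooth $W$-invariant functions on $\Sigma$, where defined. Hence they are smooth invariant functions on $M$.

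Let $\sum_k a_k\zeta^k$ be the remainder of the holomorphic function $\zeta^t$ on division by $\chi(\zeta)$. By Cauchy's formula, the $a_k$ depend analytically on $t$ and on the coefficients of $\chi$. By the Cayley--Hamilton theorem, $T^t=\sum_k a_kT^k$. Therefore
\[ \iota\circ\theta_t=\sum_k a_k\cdot(\iota\circ\theta^k), \]
which proves the claim. The inverse of $\theta_t$ is $\theta_{-t}$.

Take $0\le t\le1$, with $t=0$ near $O\setminus O'$ and $t=1$ near $O'\setminus O$. Then $\phi$, $\phi\circ\theta_t$ and $\phi'$ fit together to an isomorphism over $O\cup O'$, whose function $u$ is $3\epsilon$-close to $1$.

\emph{Conclusion.} Any open cover of $X$ has a refinement consisting of $n+1$ families of pairwise disjoint open sets. So, for every $\epsilon>0$, we can cover $X$ by $n+1$ open sets carrying isomorphisms whose functions are $\epsilon$-close to $1$. If $3^n\epsilon$ is small enough, gluing $n$ times yields an isomorphism over $X$.
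\end{proof}

\section{Addendum}\label{add}

The following example gives a negative answer to the first of the Questions in~\cite[\S1]{GK}.

\begin{prop}
The Hermann action of $\gr{Sp}(2)\gr{Sp}(1)$ on the Grassmannian of oriented $3$-planes in $\R^8$ is hyperpolar, but it is not orbit equivalent to an asystatic action.
\end{prop}

\begin{proof}
Let $\f t$ be a Cartan subalgebra of $\f g=\f{so}(8)$. Let $s_1$ and $s_2$ be two distinct diagram involutions, and let $\omega$ be a Weyl involution that commutes with them and equals $-1$ on $\f t$. Put $\sigma=\omega s_1$ and $\tau=\omega s_2$, with $(-1)$-eigenspaces $\f p$ and $\f q$.

The spaces $\f t^{s_1}$ and $\f a=\f t^{s_1}\cap\f t^{s_2}$ have dimensions three and two, and they contain regular elements. So they are maximal abelian in $\f p$ and $\f p\cap\f q$, respectively. Hence $\sigma$ defines the Grassmannian of the statement. The algebra $\f g^\tau$ is the image of $\f g^\sigma$ under triality, namely $\f{sp}(2)\oplus\f{sp}(1)$. The flat through the base point $o$ tangent to $\f a$ is a section of its action.

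Consider the group of all isometries that preserve each orbit. Its Lie algebra is $\f g^\tau$, since this subalgebra is maximal. Let $h$ be an element of this group that fixes a regular point of the section. Then $h$ fixes the whole section, including $o$. So it induces an automorphism of $\f g$ that commutes with $\sigma$ and $\tau$ and fixes $\f a$.

This automorphism preserves the centralizer $\f t$ of $\f a$. On the plane $\f t\ominus\f a$ it commutes with the irreducible group $\langle s_1,s_2\rangle$, so it is $\pm1$ there. Let $a_1,a_2,a_3$ be the three simple roots permuted by triality. If the sign were negative, $a_1$ would be mapped to $\frac23(a_1+a_2+a_3)-a_1$, which is not a root. Hence $h$ fixes $\f t$.

Thus the principal isotropy group fixes the three-dimensional flat tangent to $\f t^{s_1}$, while the cohomogeneity is two. So it fixes a non-zero tangent vector of the principal orbit, and no group of isometries with these orbits is asystatic.
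\end{proof}

\end{document}
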